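\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1:}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Open Question}

\title{$0^\sharp$, the Tree Property and the Heights of Models of $ZFC$
with no End Elementary Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Villaveces showed by class forcing that `ZFC + GCH + there is a measurable
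cardinal' is consistent with the statement that every inaccessible non weakly
compact cardinal is the height of a transitive model of ZFC with no
well-founded End Elementary Extensions. We prove that this statement follows
outright from the existence of $0^\sharp$, even with `well-founded' deleted.
In fact we settle all cardinal heights. If $0^\sharp$ exists and $\kappa$ is an
uncountable cardinal, then all transitive models of ZFC of height $\kappa$ have
well-founded End Elementary Extensions iff $\kappa$ is regular and has the tree
property. If ill-founded extensions are allowed, exactly the cardinals of
cofinality $\omega$ must be added. Each of the two classifications is
equivalent to the existence of $0^\sharp$.
\end{abstract}

\section{Introduction.}

Let $M$ be a transitive set model of ZFC, and let $o(M)$ be its ordinal height.
An {\bf end elementary extension} (`eee') of $M$ is a proper elementary
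extension, well-founded or not, in which no element of $M$ acquires new
members. We write $\EE_M$ for the class of eees of $M$, and $\EE^{wf}_M$ for
the class of well-founded ones. Our subject is the following question.

\begin{question}\label{q:main}
For which cardinals $\kappa$ does $o(M)=\kappa$ by itself guarantee that $M$
has an eee, or a well-founded eee?
\end{question}

\noindent
Two sufficient conditions are classical.

\begin{theorem}\label{t:km} (Keisler, Morley [KeMo 68])
A model of ZFC whose ordinals have cofinality $\omega$ has an eee.
\end{theorem}

\begin{theorem}\label{t:ks} (Keisler, Silver [KeSi 70])
For $\kappa$ weakly compact and $S\subseteq V_\kappa$, the structure
$(V_\kappa,\in,S)$ has a well-founded eee.
\end{theorem}

\noindent
Following Villaveces [Vi 96], who considered inaccessible $\kappa$, we write
$NED(\kappa)$ when some transitive $M\models ZFC$ has $o(M)=\kappa$ and
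$\EE^{wf}_M=\emptyset$. He noted that Theorem~\ref{t:ks} refutes $NED(\kappa)$
for weakly compact $\kappa$. His main theorem says that these may be the only
inaccessible exceptions.

\begin{theorem}\label{t:vi} (Villaveces [Vi 96])
If ZFC is consistent with a measurable cardinal and a proper class of weakly
compact cardinals, then so is the theory `ZFC + GCH + there is a measurable
cardinal + $NED(\kappa)$ for all inaccessible non weakly compact $\kappa$'.
\end{theorem}

\noindent
He left open whether large cardinals are also consistent with the opposite
behaviour: that for inaccessible $\kappa$, once $V_\kappa$ has an eee, so does
every transitive model of ZFC of height $\kappa$ [Vi 96, Open Question 1].

\medskip
\noindent
Our main result answers Question~\ref{q:main} completely in the presence of
$0^\sharp$. We say that $\kappa$ has the {\bf tree property} if $\kappa$ is
regular and every tree of height $\kappa$ with levels of size $<\kappa$ has a
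cofinal branch. Thus singular cardinals never have it.

\bigskip
\noindent
{\bf Theorem \ref{t:main}:} The following are equivalent.
\begin{description}
\item[(a)] $0^\sharp$ exists.
\item[(b)] An uncountable cardinal $\kappa$ is the height of a transitive
$M\models ZFC$ with $\EE_M=\emptyset$ iff $\cof(\kappa)>\omega$ and $\kappa$
does not have the tree property.
\item[(c)] An uncountable cardinal $\kappa$ satisfies $NED(\kappa)$ iff
$\kappa$ does not have the tree property.
\end{description}

\noindent
In particular, the last axiom of the theory in Theorem~\ref{t:vi} is a
{\bf consequence} of the measurable cardinal, with or without GCH. The class of
weakly compact cardinals is therefore not needed, and the open question has a
negative answer as soon as there is a measurable cardinal
(Corollaries~\ref{c:inacc} and~\ref{c:open}).

\medskip
\noindent
The closest earlier use of $0^\sharp$ is due to Leshem [Le 01]. He obtained,
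for each uncountable cardinal $\kappa$, an inner model which believes that its
own $V_\kappa$ has no eee. This does not give $NED(\kappa)$, since eees may
exist outside the inner model; when $\kappa$ is weakly compact, they do. We
have to exclude all the eees in $V$.

\medskip
\noindent
In [Vi 96], an Aronszajn tree or a club of singulars is coded into $M$, using
generic sets added to the universe for that purpose. Here the universe is
given, and initial segments of the tree need not belong to $M$ at all. Instead,
we attach an object generic over an extension of $L$ to each node of the tree.
Only finite sets of objects on a level are mutually generic, but a partition
lemma (Lemma~\ref{l:partition}) shows that this suffices to put the whole
level, however wide, into one generic extension. An eee of the resulting model
singles out finitely many nodes on stationarily many levels, and these yield a
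branch.

\medskip
\noindent
Several of the tools are known. The construction of reverse Easton generics by
recursion on the Silver indiscernibles goes back to Solovay (see [St 88] and
[Le 01]). Friedman and Ondrejovi\v c [FrOn 08] used $0^\sharp$, together with
modification of generics, to obtain inner models with large power sets.
Rearrangements of Cohen reals into generics for long products appear in Gitik
[Gi 95]. The supports of our iteration are modelled on Woodin's fast function
forcing (see [Ha 00]).

\medskip
\noindent
Standard facts about forcing and $0^\sharp$ can be found in [Je 03]. A poset is
$({\leq}\nu)$-closed if its decreasing sequences of length at most $\nu$ have
lower bounds. Limit ordinals are nonzero, and $M_\alpha$ stands for
$V_\alpha\cap M$.

\section{The Height Problem.}

This section takes place in ZFC. We begin with the positive half of the
classification, a variation on Theorem~\ref{t:ks} which does not require
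inaccessibility.

\begin{proposition}\label{p:positive}
If $\kappa>\omega$ has the tree property, then $\EE^{wf}_M\neq\emptyset$ for
every transitive $M\models ZFC$ of height $\kappa$.
\end{proposition}

\begin{pf}
Each element of $M$ has size $<\kappa$, by Choice in $M$. As $\kappa$ is
regular, $M_\alpha\prec M$ for unboundedly many $\alpha<\kappa$. For each
$\beta<\kappa$ choose such an $\alpha>\beta$ and a well-ordering
${\lhd}\in M$ of $M_\alpha$. Let $\mathfrak A_\beta=(M_\alpha,\in,\lhd,\beta)$,
where $\beta$ interprets a constant $c$. For $\xi\leq\beta$, let
$\Sigma_{\beta,\xi}$ be the theory of $\mathfrak A_\beta$ with additional
constants for the elements of $M_\xi$.

For fixed $\xi$, these theories all lie in the power set, computed in $M$, of
one set of sentences. So there are fewer than $\kappa$ of them. The pairs
$(\xi,\Sigma_{\beta,\xi})$, ordered by restriction of the language, therefore
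form a tree of height $\kappa$ with levels of size $<\kappa$. Let $\Sigma$ be
the union of the theories on a cofinal branch. It is a complete theory with
definable Skolem functions, and it contains the elementary diagram of $M$. Let
$N\succ M$ be a model of $\Sigma$ in which every element is the value of a
closed Skolem term. Then $c^N\notin M$, because $\Sigma_{\beta,\xi}$ contains
`$c\neq a$' for all $a\in M_\xi$.

Suppose that `$\tau\in a$' is in $\Sigma$, where $a\in M$. Take
$\Sigma_{\beta,\xi}\subseteq\Sigma$ containing this sentence. The value of
$\tau$ in $\mathfrak A_\beta$ is some $b\in a\subseteq M_\xi$, so `$\tau=b$' is
in $\Sigma$. Hence $N$ is an eee of $M$. Finally, any countable subset of
$\Sigma$ is contained in a single $\Sigma_{\beta,\xi}$. An infinite descending
sequence in $N$ would thus give one in $\mathfrak A_\beta$.
\end{pf}

\noindent
Next we isolate the obstruction to be used for the negative half. Call
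$D\subseteq o(M)$ {\bf amenable} to $M$ if $D\cap\alpha\in M$ for all
$\alpha<o(M)$. Ill-founded extensions are handled by a walk in the sense of
Todor\v cevi\'c [To 87]; compare Kaufmann's analysis [Ka 83] of extensions
with no least new ordinal.

\begin{lemma}\label{l:obstruction}
Let $M\models ZFC$ be transitive, $\kappa=o(M)$ and $\cof(\kappa)>\omega$. Let
$E\subseteq\kappa$ be definable in $M$, and suppose that
\begin{description}
\item[i] in $M$, every limit ordinal has a club subset disjoint from $E$, and
\item[ii] every club of $\kappa$ which is amenable to $M$ meets $E$.
\end{description}
Then $\EE_M=\emptyset$.
\end{lemma}

\begin{pf}
Let $N$ be an eee of $M$. Then $N$ has the same natural numbers as $M$, and the
same $V_\alpha$ for each $\alpha<\kappa$. It has new ordinals, and they lie
above all the old ones. Fix a new ordinal $b_0$. Using {\bf i}, choose in $N$ a
sequence $\langle C_b\mid 0<b\leq b_0\rangle$ such that $C_{b+1}=\{b\}$, and
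$C_b$ is a club of $b$ disjoint from $E^N$ for limit $b$.

Let $b\leq b_0$ be new. The set $\{\xi<\kappa\mid N\models\xi\in C_b\}$ is
closed in $\kappa$, amenable to $M$ and disjoint from $E$. (It is empty if $b$
is a successor.) By {\bf ii}, it is contained in some $\alpha_b<\kappa$. So
$\min(C_b\setminus\alpha)$, computed in $N$, is one and the same new ordinal
$b^-<b$ for all $\alpha\in[\alpha_b,\kappa)$.

Put $b_{n+1}=b_n^-$ and $\alpha=\sup_n\alpha_{b_n}<\kappa$. Inside $N$, let
$c_0=b_0$, and let $c_{n+1}=\min(C_{c_n}\setminus\alpha)$ as long as
$c_n>\alpha$. This sequence decreases, so $c_n=\alpha$ for some
$n\in\omega^N=\omega$. But by induction $c_n=b_n$ is new for every $n$, a
contradiction.
\end{pf}

\section{A new coding: many clubs at each stage.}

We now describe a forcing over $L$ which adds a definable set $E$ satisfying
{\bf i} of Lemma~\ref{l:obstruction}. The generic itself chooses how many clubs
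avoiding $E$ are added at each stage. In this section, cardinal notions refer
to $L$ unless another model is named.

\medskip
\noindent
{\bf The Building Blocks:} Work in a model $W$ of ZFC in which $\gamma$ is
inaccessible and $E\subseteq\gamma$ is a set of inaccessible cardinals. For a
set $A$, let $\QQ(\gamma,E,A)$ consist of the functions $q$ such that
$\dom(q)\subseteq A$, $|\dom(q)|<\gamma$, and each $q(a)$ is a nonempty closed
bounded subset of $\gamma$ disjoint from $E$. A stronger condition has a larger
domain and end extends each $q(a)$. By the $\Delta$-system lemma, this forcing
is $\gamma^+$-cc. A partition of $A$ into two sets factors it as a product.

For infinite $\nu<\gamma$, call $q$ {\bf $\nu$-high} if $\max q(a)>\nu$ for all
$a\in\dom(q)$. The $\nu$-high conditions are dense. They are also
$({\leq}\nu)$-closed: take unions coordinatewise and add the suprema. A
supremum which was not already present is above $\nu$ and has cofinality at
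most $\nu$, so it is not in $E$. Hence the forcing adds no sequences of
ordinals of length $<\gamma$.

A generic filter gives a sequence $\langle D_a\mid a\in A\rangle$ of distinct
clubs of $\gamma$ disjoint from $E$. The filter consists of the conditions $q$
such that each $q(a)$ is an initial segment of $D_a$, and we identify it with
the sequence.

\subsection{The Iteration.}

We define $\PP_\theta\subseteq L_\theta$ by recursion on inaccessible $\theta$.

\begin{definition}\label{d:iteration}
A condition in $\PP_\theta$ is a function $p\in L$, defined on a set of
inaccessibles below $\theta$, such that
\begin{description}
\item[i] $\dom(p)\cap\rho$ is bounded in $\rho$ for every inaccessible
$\rho\leq\theta$;
\item[ii] if $\gamma\in\dom(p)$, then $p\res\gamma\in\PP_\gamma$ and
$p(\gamma)=(\lambda,\nu,\dot q)$, where $\lambda$ is regular, $\nu$ is a
cardinal, $\gamma^{++}\leq\lambda\leq\nu<\theta$, and $\dot q$ is a
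$\PP_\gamma$-name forced by the empty condition to be in $\QQ_\gamma(\lambda)$.
\end{description}
We call $(\lambda,\nu)$ the {\bf labels} of $p$ at $\gamma$. Put $p'\leq p$ iff
$\dom(p)\subseteq\dom(p')$ and, for each $\gamma\in\dom(p)$, the labels agree
and $p'\res\gamma$ forces in $\PP_\gamma$ that the name in $p'(\gamma)$ extends
the name in $p(\gamma)$.

Given a $\PP_\theta$-generic $G$, call $\gamma$ {\bf active} if it is in the
domain of some member of $G$, and write $(\lambda(\gamma),\nu(\gamma))$ for its
labels. Let
$$E_G=\{\gamma<\theta\mid\gamma\mbox{ is active and }
\lambda(\gamma)=\gamma^{++}\},$$
and let $\QQ_\theta(A)$ be $\QQ(\theta,E_G,A)$ as computed in $L[G]$.
\end{definition}

\noindent
In {\bf ii} we use only the $<_L$-least name in each class of names forced to
be equal. As $|\PP_\gamma|\leq\gamma$, there are at most
$\lambda^\gamma=\lambda$ classes, each with a member in $L_{\lambda^+}$. So
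indeed $\PP_\theta\subseteq L_\theta$, and $\PP_\gamma=\PP_\theta\cap L_\gamma$
for inaccessible $\gamma<\theta$. The first label is the number of clubs added
at $\gamma$. The second makes the iteration skip an interval: by {\bf ii},
$\dom(p)$ is disjoint from $(\gamma,\nu]$.

Fix $\gamma,\lambda,\nu<\theta$ as in {\bf ii}. Let
$\RR=\RR_{\gamma,\lambda,\nu}$ be the set of conditions whose largest
coordinate is $\gamma$, with labels $(\lambda,\nu)$. We identify it with
$\PP_\gamma*\dot\QQ_\gamma(\lambda)$. It is $\gamma^+$-cc and has size at most
$\lambda$. If $p$ has these labels at $\gamma$, then replacing
$p\res(\gamma+1)$ by a stronger member of $\RR$ gives an extension of $p$. So,
if $\gamma$ is active in $G$ with these labels, $G\cap\RR$ is $\RR$-generic. We
denote it by $G_\gamma*H_\gamma$. Notice that $G_\gamma=G\cap\PP_\gamma$ and
$E_{G_\gamma}=E_G\cap\gamma$.

For the upper part we use a term forcing. Let $\UU=\UU_{\nu,\theta}$ be the set
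of $u\in\PP_\theta$ with $\dom(u)\subseteq(\nu,\theta)$, all of whose names are
forced by the empty condition to be $\nu$-high. Define $u'\leq^*u$ like
$u'\leq u$, but require that the extension at each coordinate be forced by the
empty condition. The map $(r,u)\mapsto r\cup u$ from $\RR\times(\UU,\leq^*)$ to
$\PP_\theta$ preserves order.

The next two lemmas are proved together, by induction on $\theta$. By
Lemma~\ref{l:basic}(c) below $\theta$, the remarks on the Building Blocks apply
to $\QQ_\rho(A)$ for all inaccessible $\rho<\theta$.

\begin{lemma}\label{l:factor}
\begin{description}
\item[(a)] $(\UU,\leq^*)$ is $({\leq}\nu)$-closed.
\item[(b)] If $r\in\RR$, $u\in\UU$ and $p\leq r\cup u$, then
$r'\cup u'\leq p$ for some $r'\leq r$ in $\RR$ and $u'\leq^*u$ in $\UU$.
\item[(c)] If $K\times J$ is $\RR\times\UU$-generic over $L$, then
$\{r\cup u\mid r\in K,\ u\in J\}$ generates a $\PP_\theta$-generic filter $G$
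with $G\cap\RR=K$.
\end{description}
\end{lemma}

\begin{pf}
(a) Take the union of the domains. It satisfies {\bf i}, since it lies above
$\nu$ and is a union of at most $\nu$ sets satisfying {\bf i}. At each
coordinate keep the labels, and take a name for a $\nu$-high lower bound.

(b) Let $r'=p\res(\gamma+1)$. For $\rho\in\dom(p)$ above $\gamma$, let $\dot q$
be the name in $p(\rho)$, and $\dot s$ the name in $u(\rho)$ (a name for
$\emptyset$ if $\rho\notin\dom(u)$). Give $u'(\rho)$ the labels of $p(\rho)$,
and a name which is forced to be a $\nu$-high extension of $\dot q$ if
$\dot q\leq\dot s$, and to be $\dot s$ otherwise. Then $u'\leq^*u$. Since
$p\res\rho\Vdash\dot q\leq\dot s$, induction on $\rho$ gives $r'\cup u'\leq p$.

(c) By (b), the preimage of a dense open subset of $\PP_\theta$ is dense in
$\RR\times\UU$. So $G$ is generic. The generic filters $K\subseteq G\cap\RR$
must be equal.
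\end{pf}

\begin{lemma}\label{l:basic}
Let $G$ be $\PP_\theta$-generic over $L$.
\begin{description}
\item[(a)] Every inaccessible below $\theta$ either is active or lies in
$(\gamma,\nu(\gamma)]$ for some active $\gamma$.
\item[(b)] If $\gamma$ is active, every $\nu(\gamma)$-sequence of ordinals in
$L[G]$ belongs to $L[G_\gamma*H_\gamma]$, and
$V_\gamma^{L[G]}=V_\gamma^{L[G_\gamma]}$.
\item[(c)] The active cardinals and $\theta$ are inaccessible in $L[G]$.
\item[(d)] An ordinal $\gamma<\theta$ is active iff
$L[G]\models$ `$\gamma$ is inaccessible and $2^\gamma>\gamma^+$'. It is in
$E_G$ iff $L[G]\models$ `$\gamma$ is inaccessible and $2^\gamma=\gamma^{++}$'.
\item[(e)] In $L[G]$, every limit $\beta<\theta$ has a club subset disjoint
from $E_G$.
\item[(f)] If $\theta$ is Mahlo, then $E_G$ is stationary in $\theta$ in
$L[G]$.
\end{description}
\end{lemma}

\begin{pf}
(a) Suppose that $\rho\notin\dom(p)$ is inaccessible and lies in no interval
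skipped by $p$. Then $p\res\rho\in\PP_\rho$ by {\bf i}, and we may add $\rho$
to the domain with labels $(\rho^{++},\rho^{++})$. So (a) holds by density.

(b) Suppose that $p$ has labels $(\lambda,\nu)$ at $\gamma$ and forces the
first assertion to fail. By Lemma~\ref{l:factor}(b), some $r\cup u$ extends
$p$. Force with $\RR\times\UU$ below $(r,u)$. As $|\RR|\leq\nu$ and $\UU$ is
$({\leq}\nu)$-closed, Easton's Lemma puts all $\nu$-sequences of ordinals of
$L[K\times J]$ in $L[K]$. The generic given by Lemma~\ref{l:factor}(c) contains
$p$, a contradiction. The second assertion follows, since $\gamma$ is
inaccessible in $L[G_\gamma]$ and $H_\gamma$ adds no sequences of ordinals of
length $<\gamma$.

(c) The same two facts, with (b), show that active cardinals remain
inaccessible. If $\theta$ is a limit of inaccessibles, it is a limit of active
cardinals by (a). By (b), every sequence of ordinals of length $<\theta$ is
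then added by a forcing of size $<\theta$, so $\theta$ remains inaccessible.
Otherwise, all inaccessibles below $\theta$ are below some $\sigma<\theta$, and
a condition has at most one coordinate with a label $\geq\sigma$. Densely many
$p$ either have such a coordinate or have no extension with one. Below such a
$p$ the labels are bounded in $\theta$, so the forcing has size $<\theta$.

(d) Let $\gamma$ be active. The forcing $\RR$ at $\gamma$ preserves cardinals
$\geq\gamma$ and makes $2^\gamma=\lambda(\gamma)$. By (b), passing to $L[G]$
changes neither ${\cal P}(\gamma)$ nor the cardinals up to $\lambda(\gamma)$.
Now let $\rho<\theta$ be inaccessible in $L[G]$ but not active. Take an active
$\gamma$ with $\gamma<\rho\leq\nu(\gamma)$. Then $\lambda(\gamma)<\rho$, as
$\rho$ is a strong limit in $L[G]$. By (b), all subsets of $\rho$ lie in an
extension of $L$ by a forcing of size $<\rho$. Hence $2^\rho=\rho^+$ in $L[G]$.

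(e) If $\beta$ is not inaccessible, $L$ has a club of $\beta$ containing no
inaccessibles. If $\beta$ is active, $H_\beta$ supplies the club. Otherwise
$\beta\in(\gamma,\nu(\gamma)]$ for some active $\gamma$, and the interval
$(\gamma,\beta)$ will do.

(f) Let $p$ force that $\dot D$ is a club of $\theta$. For $p'\leq p$ and
$\xi<\theta$, choose $F(p',\xi)\leq p'$ forcing some $\zeta(p',\xi)>\xi$ into
$\dot D$. Take an inaccessible $\gamma<\theta$ such that $L_\gamma$ contains
$p$ and is closed under $F$ and $\zeta$. Extend $p$ to $p^*$ by adding the
coordinate $\gamma$ with labels $(\gamma^{++},\gamma^{++})$. If $p'\leq p^*$
and $\xi<\gamma$, then $F(p'\res\gamma,\xi)\cup p'\res[\gamma,\theta)$ extends
$p'$ and forces $\dot D$ to meet $(\xi,\gamma)$. So $p^*$ forces
$\gamma\in\dot D\cap E_{\dot G}$.
\end{pf}

\section{Generics from $0^\sharp$.}

In this section and the next we assume that $0^\sharp$ exists, and all generics
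are constructed {\bf in $V$}. The word `inaccessible' and the notations
$\gamma^+$, $\gamma^{++}$ still refer to $L$. Cardinalities $|X|$, cofinalities
and hypotheses on $\kappa$ refer to $V$. We use the following facts about the
class $I$ of Silver indiscernibles.

\begin{description}
\item[I1.] $I$ is a club class of Mahlo cardinals of $L$, and
$L_\gamma\prec L_\delta$ for $\gamma<\delta$ in $I$. Every uncountable cardinal
$\kappa$ is in $I$, and $I\cap\kappa$ has order type $\kappa$.
\item[I2.] $L$ is the Skolem hull of $I$. If $\delta$ is a limit point of $I$,
then $L_\delta$ is the Skolem hull of $I\cap\delta$.
\item[I3.] For $\gamma<\delta$ in $I$ there is an elementary
$j_{\gamma\delta}:L\to L$ with critical point $\gamma$ and
$j_{\gamma\delta}(\gamma)=\delta$, whose range includes
$I\setminus[\gamma,\delta)$. So, if $\delta$ is a limit point of $I$, each
$x\in L$ is in the range of $j_{\gamma\delta}$ for all large enough
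$\gamma\in I\cap\delta$.
\end{description}

\noindent
For $\eta\in I$, let $\eta^*$ be the least limit point of $I$ above $\eta$. Let
$Y_n$ be the Skolem hull in $L_{\eta^*}$ of $\eta+1$ together with the next $n$
indiscernibles. By I2,
\begin{equation}\label{e:cover}
L_{\eta^*}=\bigcup_{n<\omega}Y_n,\qquad Y_n\subseteq Y_{n+1},\qquad
Y_n\in L,\qquad |Y_n|^L=\eta .
\end{equation}

\subsection{Extending and gluing.}

Let $\gamma_0$ be the least inaccessible. The forcing
$\PP_{\gamma_0}*\dot\QQ_{\gamma_0}(\gamma_0^{++})$ has only countably many
constructible subsets, so it has a generic $K_0$ over $L$. Both of our
constructions start from $K_0$ and proceed by the following lemma.

\begin{lemma}\label{l:extend}
Let $K$ be $\PP_\gamma*\dot\QQ_\gamma(\lambda)$-generic over $L$, where
$\lambda\geq\gamma^{++}$ is regular in $L$, and let $\lambda\leq\eta\in I$. Let
$\delta>\eta$ be inaccessible, and let $\lambda'$ be regular in $L$ with
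$\delta^{++}\leq\lambda'<\eta^*$. Then there is a
$\PP_\delta*\dot\QQ_\delta(\lambda')$-generic $G*H$ over $L$ such that $\gamma$
is active in $G$ with labels $(\lambda,\eta)$, and $G_\gamma*H_\gamma=K$.
\end{lemma}

\begin{pf}
Take $\theta\in I$ with $\lambda'<\theta<\eta^*$. Let
$\RR=\RR_{\gamma,\lambda,\eta}$ and $\UU=\UU_{\eta,\theta}$. All constructible
subsets of $\UU$ belong to $L_{\eta^*}$. Since $\UU$ is $({\leq}\eta)$-closed
in $L$, its dense open subsets lying in $Y_n$ have dense intersection. By
(\ref{e:cover}), there is therefore a decreasing $\omega$-sequence generating a
$\UU$-generic $J$ over $L$. We may start it with a condition having labels
$(\lambda',\lambda')$ at $\delta$.

As $|\RR|^L\leq\eta$, $J$ adds no subsets of $\RR$. So $K$ is generic over
$L[J]$, and $K\times J$ is generic over $L$. Apply Lemma~\ref{l:factor}(c), and
let $G*H$ be the part of the resulting generic up to and including $\delta$.
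\end{pf}

\noindent
Lemma~\ref{l:extend} only gives $|\delta|$ many clubs of $\delta$, and no way
of prescribing them. The next lemma overcomes both limitations.

\begin{lemma}\label{l:partition}
Let $\delta<\lambda$ be in $I$. There is a partition $\Pi_\lambda$ of $\lambda$
into exactly $|I\cap[\delta,\lambda)|+\aleph_0$ pieces such that
\begin{description}
\item[i] each piece $A$ is constructible, with $|A|^L=\delta$, and
\item[ii] each constructible $y\subseteq\lambda$ with $|y|^L\leq\delta$ meets
only finitely many pieces.
\end{description}
\end{lemma}

\begin{pf}
We build an increasing sequence of partitions $\Pi_\eta$ of $\eta$ satisfying
{\bf i} and {\bf ii}, for $\eta\in I\setminus\delta$. Let
$\Pi_\delta=\{\delta\}$. At a limit point $\eta>\delta$ of $I$, take the union.
Property {\bf ii} persists, because $\eta$ is regular in $L$ and so $y$ is
bounded in $\eta$.

Suppose that $\Pi_\eta$ is given, and let $\eta'$ be the next indiscernible.
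With $Y_n$ as in (\ref{e:cover}), put $Z_0=\eta$ and
$$Z_{n+1}=\eta\cup\bigcup\{y\in Y_n\mid y\subseteq\eta',\ |y|^L\leq\eta\}.$$
These are increasing constructible sets of $L$-cardinality $\eta$. Every
constructible $y\subseteq\eta'$ with $|y|^L\leq\eta$ is contained in one of
them. After passing to a subsequence beginning with $Z_0$, we may thus assume
that each $X_n=Z_{n+1}\setminus Z_n$ has $L$-cardinality $\eta$. The $X_n$
partition $\eta'\setminus\eta$. Choose constructible bijections
$h_n:\eta\to X_n$, and let
$$\Pi_{\eta'}=\Pi_\eta\cup\{h_n[A]\mid A\in\Pi_\eta,\ n<\omega\}.$$
A set $y$ as in {\bf ii} meets finitely many $X_n$. Each of the sets
$h_n^{-1}[y]$ and $y\cap\eta$ meets finitely many members of $\Pi_\eta$. So
{\bf ii} holds for $\Pi_{\eta'}$.

Each successor step adds new pieces and multiplies their number by $\aleph_0$.
The count follows by induction.
\end{pf}

\begin{definition}
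Let $\delta\in I$ and $W=L[G]$, where $G$ is $\PP_\delta$-generic over $L$. A
{\bf block} is a $\delta$-sequence of clubs of $\delta$. A family of blocks
$\langle B^t\mid t\in S\rangle$ is {\bf finitely generic} over $W$ if
$(B^{t_1},\dots,B^{t_n})$ is $\QQ_\delta(\delta)^n$-generic over $W$ whenever
$t_1,\dots,t_n\in S$ are distinct. We write $W[s]$ for the extension by the
blocks indexed by a finite $s\subseteq S$.
\end{definition}

\begin{lemma}\label{l:glue}
Let $\langle B^t\mid t\in S\rangle$ be finitely generic over $W$. Let
$\lambda\in I$ be above $\delta$, with $|S|=|I\cap[\delta,\lambda)|+\aleph_0$.
Then there is a $\QQ_\delta(\lambda)$-generic $H$ over $W$ such that every
$B^t$ is in $W[H]$, and every subset of $\delta$ in $W[H]$ is in $W[s]$ for
some finite $s\subseteq S$.
\end{lemma}

\begin{pf}
List $\Pi_\lambda$ without repetitions as $\langle A_t\mid t\in S\rangle$, and
choose constructible bijections $g_t:A_t\to\delta$. Define a $\lambda$-sequence
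of clubs by $H(a)=B^t(g_t(a))$ for $a\in A_t$. For finite $s$, the set
$A_s=\bigcup_{t\in s}A_t$ is constructible, $H\res A_s$ is
$\QQ_\delta(A_s)$-generic over $W$, and $W[H\res A_s]=W[s]$.

Let $X\in W$ be a set of conditions of $\QQ_\delta(\lambda)$ with
$|X|^W\leq\delta$. The union of their domains has size at most $\delta$ in $W$.
Since $|\PP_\delta|^L\leq\delta$, it is covered by a constructible subset of
$\lambda$ of $L$-cardinality at most $\delta$. By Lemma~\ref{l:partition},
$X\subseteq\QQ_\delta(A_s)$ for some finite $s$.

By the $\delta^+$-cc, this applies to each maximal antichain $X\in W$. Such an
$X$ is also maximal in $\QQ_\delta(A_s)$, so $H\res A_s$ meets it. Thus $H$ is
generic. It also applies to the set of conditions occurring in a nice name for
a subset of $\delta$, which gives the last assertion.
\end{pf}

\subsection{The construction along a tree.}

\begin{theorem}\label{t:uncountable}
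Assume that $0^\sharp$ exists. If $\kappa$ is a cardinal of uncountable
cofinality without the tree property, then there is a transitive
$M\models ZFC$ with $o(M)=\kappa$ and $\EE_M=\emptyset$.
\end{theorem}

\begin{pf}
Let $\mu=\cof(\kappa)$, and let $\langle\kappa_\alpha\mid\alpha<\mu\rangle$ be
cofinal in $\kappa$. Fix a tree $T$ of height $\mu$ with no cofinal branch,
such that each level $T_\alpha$ is infinite and of size $<\kappa$, and distinct
nodes on a limit level have distinct sets of predecessors.

Such a tree exists. If $\mu<\kappa$, take a disjoint union of chains, one of
each length $<\mu$. If $\mu=\kappa$, take a counterexample to the tree
property, replace each node by its set of strict predecessors, order these sets
by inclusion, and form $\omega$ disjoint copies of the result. We write
$t\res\beta$ for the predecessor of $t$ on level $\beta$, and $s\res\beta$ for
$\{t\res\beta\mid t\in s\}$.

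We construct an increasing continuous sequence
$\langle\delta_\alpha\mid\alpha\leq\mu\rangle$ in $I$ with $\delta_\mu=\kappa$,
and $\PP_{\delta_\alpha}$-generics $G^\alpha$ over $L$. Put
$W_\alpha=L[G^\alpha]$. For $\alpha<\mu$ and $t\in T_\alpha$ we also construct
a block $B^t$ of clubs of $\delta_\alpha$. The first requirement is:
\begin{description}
\item[1.] $\langle B^t\mid t\in T_\alpha\rangle$ is finitely generic over
$W_\alpha$.
\end{description}
Given this, choose $\lambda_\alpha\in I\cap\kappa$ with
$|I\cap[\delta_\alpha,\lambda_\alpha)|=|T_\alpha|$, as we may by I1. Let
$H^\alpha$ be the $\QQ_{\delta_\alpha}(\lambda_\alpha)$-generic given by
Lemma~\ref{l:glue}. The other requirements, for $\beta<\alpha$, are:
\begin{description}
\item[2.] $\delta_\beta$ is active in $G^\alpha$ with first label
$\lambda_\beta$, and the generic induced there is $G^\beta*H^\beta$;
\item[3.] $B^t(\xi)\cap\delta_\beta=B^{t\res\beta}(\xi)$ for $t\in T_\alpha$
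and $\xi<\delta_\beta$.
\end{description}

\noindent
{\bf The first stage.} Choose $\eta\in I\cap\kappa$ with $\eta\geq|T_0|$, and
let $\delta_0$ be the next indiscernible. Lemma~\ref{l:extend}, applied to
$K_0$, gives $G^0$ and a generic for $\QQ_{\delta_0}(\delta_0^{++})$ over
$W_0$. Rearrange its first $\delta_0$ clubs by a constructible bijection of
$\delta_0$ with $\delta_0\times\delta_0$. This gives a finitely generic family
of $\delta_0$ many blocks. Assign distinct ones to the nodes of $T_0$.

\medskip
\noindent
{\bf Successor stages.} Choose $\eta\in I\cap\kappa$ above $\lambda_\alpha$,
$|T_{\alpha+1}|$ and $\kappa_\alpha$, and let $\delta_{\alpha+1}$ be the next
indiscernible. Apply Lemma~\ref{l:extend} to $G^\alpha*H^\alpha$. We get
$G^{\alpha+1}$ satisfying {\bf 2} and, as in the first stage, a finitely
generic family $\langle C^t\mid t\in T_{\alpha+1}\rangle$ over $W_{\alpha+1}$.
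To satisfy {\bf 3}, put
$$B^t(\xi)=B^{t\res\alpha}(\xi)\cup\{\delta_\alpha\}\cup
\big(C^t(\xi)\setminus(\delta_\alpha+1)\big)\qquad
\mbox{for }\xi<\delta_\alpha,$$
and $B^t(\xi)=C^t(\xi)$ for the remaining $\xi$.

To check {\bf 1}, fix distinct $t_1,\dots,t_n\in T_{\alpha+1}$. By density, the
generic $(C^{t_1},\dots,C^{t_n})$ contains a condition $q$ which is defined,
with maximum above $\delta_\alpha$, at all the altered coordinates. Make the
same alteration in $q$, obtaining $q'$. The blocks $B^{t_k\res\alpha}$ lie in
$W_\alpha[H^\alpha]\subseteq W_{\alpha+1}$, and their clubs avoid
$E_{G^{\alpha+1}}\cap\delta_\alpha=E_{G^\alpha}$. Moreover
$\delta_\alpha\notin E_{G^{\alpha+1}}$, since
$\lambda_\alpha>\delta_\alpha^{++}$. So $q'$ is a condition, and the alteration
is an isomorphism, in $W_{\alpha+1}$, between the cones below $q$ and $q'$.
Hence $(B^{t_1},\dots,B^{t_n})$ is generic.

\medskip
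\noindent
{\bf Limit stages.} Let $\alpha\leq\mu$ be a limit. Put
$\delta_\alpha=\sup_{\beta<\alpha}\delta_\beta$, which is below $\kappa$ if
$\alpha<\mu$. Let $G^\alpha$ be the filter $\bigcup_{\beta<\alpha}G^\beta$.
Write $j_\beta$ for $j_{\delta_\beta\delta_\alpha}$.

If $X\in L$ is dense in $\PP_{\delta_\alpha}$, then by I3 we have
$X=j_\beta(\bar X)$ for some $\beta<\alpha$ and some dense
$\bar X\subseteq\PP_{\delta_\beta}$. Any $p\in G^\beta\cap\bar X$ is fixed by
$j_\beta$, so $p\in G^\alpha\cap X$. Thus $G^\alpha$ is generic, and {\bf 2} is
inherited from the earlier stages. Since $j_\beta[G^\beta]\subseteq G^\alpha$,
the embedding lifts to $j_\beta:W_\beta\to W_\alpha$, with
$j_\beta(G^\beta)=G^\alpha$. By I3 applied to names, each element of $W_\alpha$
is in the range of the lift for all large $\beta<\alpha$.

Suppose that $\alpha<\mu$. For $t\in T_\alpha$, let $B^t(\xi)$ be the union of
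the $B^{t\res\beta}(\xi)$ with $\beta<\alpha$ and $\xi<\delta_\beta$. This
gives {\bf 3}. Let $s=\{t_1,\dots,t_n\}\subseteq T_\alpha$ have $n$ elements,
and consider $\beta<\alpha$ so large that the $t_k\res\beta$ are distinct. A
condition $q\in\QQ_{\delta_\beta}(\delta_\beta)^n$ is coded by a bounded subset
of $\delta_\beta$, so $j_\beta(q)=q$. If $q$ is in the generic given by the
blocks $B^{t_k\res\beta}$, then by {\bf 3} it is in the filter given by the
blocks $B^{t_k}$. Pulling back dense sets as before, we see that the latter
filter is generic over $W_\alpha$. This proves {\bf 1}.

It also shows that $j_\beta$ lifts once more, to
$j_\beta:W_\beta[s\res\beta]\to W_\alpha[s]$. Again each element of
$W_\alpha[s]$ is in the range for all large $\beta$. If
$x=j_\beta(\bar x)\subseteq\delta_\alpha$, then $\bar x=x\cap\delta_\beta$.
Therefore
\begin{equation}\label{e:reflect}
x\in W_\alpha[s],\ x\subseteq\delta_\alpha\quad\Longrightarrow\quad
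x\cap\delta_\beta\in W_\beta[s\res\beta]\ \mbox{ for all large }\beta<\alpha .
\end{equation}

\medskip
\noindent
{\bf The model.} Let $G=G^\mu$, $M=V_\kappa^{L[G]}$ and $E=E_G$. By
Lemma~\ref{l:basic}(c)--(e), $M$ is a model of ZFC of height $\kappa$, $E$ is
definable in $M$, and {\bf i} of Lemma~\ref{l:obstruction} holds. It remains to
verify {\bf ii}.

\medskip
\noindent
{\bf Claim:} Every club $D\subseteq\kappa$ in $V$ which is amenable to $M$
meets $E$.

\medskip
\noindent
Suppose that $D\cap E=\emptyset$. Let $Z_0$ be the club of those limit
$\alpha<\mu$ for which $D\cap\delta_\alpha$ is unbounded in $\delta_\alpha$.
Let $\alpha\in Z_0$. Since $E\cap\delta_\alpha=E_{G^\alpha}$ is stationary in
$W_\alpha$ by Lemma~\ref{l:basic}(f),
\begin{equation}\label{e:new}
D\cap\delta_\alpha\notin W_\alpha .
\end{equation}
On the other hand, $D\cap\delta_\alpha\in M$, so
$D\cap\delta_\alpha\in W_\alpha[H^\alpha]$ by Lemma~\ref{l:basic}(b). By the
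choice of $H^\alpha$, there is a finite $s_\alpha\subseteq T_\alpha$ with
$D\cap\delta_\alpha\in W_\alpha[s_\alpha]$.

By (\ref{e:reflect}) and Fodor's Lemma, there is a stationary $Z\subseteq Z_0$
on which $|s_\alpha|$ has a constant value $n$, and such that
$$D\cap\delta_\beta\in W_\beta[s_\beta]\cap W_\beta[s_\alpha\res\beta]
\qquad\mbox{for all }\beta<\alpha\mbox{ in }Z.$$
A set of ordinals belonging to two mutually generic extensions belongs to the
ground model. So {\bf 1} and (\ref{e:new}) imply that
$s_\beta\cap(s_\alpha\res\beta)\neq\emptyset$ for all $\beta<\alpha$ in $Z$.

We finish with the familiar ultrafilter argument for Aronszajn trees (cf.\
[BaMaRe 70]). Write $s_\alpha=\{t^\alpha_k\mid k<n\}$, and fix an ultrafilter
on $Z$ containing no bounded sets. For each $\beta\in Z$ there are $k,l<n$ such
that
$$Z^\beta=\{\alpha\in Z\mid t^\beta_k<_Tt^\alpha_l\}$$
is in the ultrafilter. One pair $(k,l)$ works for an unbounded set of $\beta$.
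Given $\beta,\beta'$ in this set, take $\alpha\in Z^\beta\cap Z^{\beta'}$. Both
$t^\beta_k$ and $t^{\beta'}_k$ lie below $t^\alpha_l$, so they are comparable.
These nodes generate a cofinal branch of $T$, a contradiction. This proves the
Claim, and Lemma~\ref{l:obstruction} gives $\EE_M=\emptyset$.
\end{pf}

\section{Heights of countable cofinality.}

At these heights eees always exist, by Theorem~\ref{t:km}. We can still exclude
the well-founded ones, by coding $0^\sharp$ into the theory of a model which
does not contain it.

\begin{lemma}\label{l:definable}
For each formula $\phi$ there is a formula $\phi^*$ with the following
property. If $\theta$ is an inaccessible limit of inaccessibles,
$p\in\PP_\theta$, and $\vec\tau\in L_\theta$ are $\PP_\theta$-names, then $p$
forces `$V_\theta\models\phi(\vec\tau)$' over $L$ iff
$L_\theta\models\phi^*(p,\vec\tau)$.
\end{lemma}

\begin{pf}
The recursion in Definition~\ref{d:iteration} defines $\PP_\theta$ over
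$L_\theta$, uniformly in $\theta$. For any generic $G$ the active cardinals are
unbounded in $\theta$, and $\tau^G=\tau^{G_\gamma}$ if $\gamma$ is active and
$\tau\in L_\gamma$. So for atomic $\phi$ we let $\phi^*$ say that densely many
$p'\leq p$ have some $\gamma\in\dom(p')$ with $\vec\tau\in L_\gamma$ and
$p'\res\gamma\Vdash_{\PP_\gamma}\phi(\vec\tau)$.

By Lemma~\ref{l:basic}(b), each element of $V_\theta^{L[G]}$ lies in
$V_\gamma^{L[G_\gamma]}$ for some active $\gamma$, and hence has a name in
$L_\theta$. The usual clauses for connectives and quantifiers therefore apply,
with names ranging over $L_\theta$.
\end{pf}

\begin{theorem}\label{t:countable}
If $0^\sharp$ exists, then $NED(\kappa)$ holds for every uncountable cardinal
$\kappa$ of cofinality $\omega$.
\end{theorem}

\begin{pf}
Let $\langle\kappa_n\mid n<\omega\rangle$ be cofinal in $\kappa$, and regard
$0^\sharp$ as a subset of $\omega$. We build generics $K_n=G^n*H^n$ for
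$\PP_{\gamma_n}*\dot\QQ_{\gamma_n}(\lambda_n)$, starting with $\gamma_0$,
$\lambda_0=\gamma_0^{++}$ and $K_0$. Given $K_n$, choose
$\eta_n\in I\cap\kappa$ above $\lambda_n$ and $\kappa_n$. Let $\gamma_{n+1}$ be
the least inaccessible $\gamma>\eta_n$ such that
$L_\gamma\prec_{\Sigma_{n+2}}L_\kappa$. It is a limit of inaccessibles, and by
I1 it is at most the next indiscernible after $\eta_n$. Put
$$\lambda_{n+1}=\gamma_{n+1}^{++}\ \mbox{ if }n\in0^\sharp,\qquad
\lambda_{n+1}=\gamma_{n+1}^{+++}\ \mbox{ if }n\notin0^\sharp .$$
Obtain $K_{n+1}$ from $K_n$ by Lemma~\ref{l:extend}, with $\eta=\eta_n$.

Let $M^n=V_{\gamma_n}^{L[G^n]}$ and $M=\bigcup_nM^n$. By Lemma~\ref{l:basic},
each $M^n$ satisfies ZFC and is a rank initial segment of $M^{n+1}$. So $M$ is
transitive and $o(M)=\kappa$. For $n\geq1$ we have
$L_{\gamma_n}\prec_{\Sigma_{n+1}}L_{\gamma_{n+1}}$ and
$G^n=G^{n+1}\cap L_{\gamma_n}$. Apply Lemma~\ref{l:definable} to $\phi$ and
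$\neg\phi$: each formula $\phi$ is absolute between $M^n$ and $M^{n+1}$ for all
large $n$. By induction on formulas, as for elementary chains, $\phi$ is then
absolute between $M^n$ and $M$ for all large $n$. Hence $M\models ZFC$.

By Lemma~\ref{l:basic}(d), the class $A$ of cardinals active in some $G^n$ is
definable in $M$ without parameters. Its least element is $\gamma_0$. Since $A$
is disjoint from $(\gamma_n,\eta_n]$, the ordinal $\gamma_{n+1}$ is the least
$\gamma\in A$ above $\gamma_n$ with $L_\gamma\prec_{\Sigma_{n+2}}L^M$. So
$\gamma_n$ has a parameter-free definition in $M$, computable from $n$.
Moreover,
$$n\in0^\sharp\quad\Longleftrightarrow\quad
M\models2^{\gamma_{n+1}}=\gamma_{n+1}^{++}.$$
Thus $0^\sharp$ is computable from the theory of $M$.

Suppose that $N$ is a well-founded eee of $M$, taken to be transitive. Then
$\kappa\in N$ and $M=V_\kappa^N$. The theory of $M$ is therefore a real of $N$,
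and so a real of $M$. It follows that $0^\sharp\in L[G^n]$ for some $n$. This
is impossible, as no set-generic extension of $L$ contains $0^\sharp$.
\end{pf}

\section{The global answer.}

\begin{theorem}\label{t:main}
The following are equivalent.
\begin{description}
\item[(a)] $0^\sharp$ exists.
\item[(b)] An uncountable cardinal $\kappa$ is the height of a transitive
$M\models ZFC$ with $\EE_M=\emptyset$ iff $\cof(\kappa)>\omega$ and $\kappa$
does not have the tree property.
\item[(c)] An uncountable cardinal $\kappa$ satisfies $NED(\kappa)$ iff
$\kappa$ does not have the tree property.
\end{description}
\end{theorem}

\begin{pf}
The `only if' parts of (b) and (c) hold in ZFC, by Theorem~\ref{t:km} and
Proposition~\ref{p:positive}. Under (a), the `if' parts follow from
Theorems~\ref{t:uncountable} and~\ref{t:countable}.

Suppose that $0^\sharp$ does not exist, and let $\kappa=\aleph_{\omega+1}$. By
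Jensen's Covering Theorem, $\kappa$ is the successor of $\aleph_\omega^V$ in
$L$. So $L_\kappa$ has a largest cardinal, and no transitive model of ZFC has
height $\kappa$. Also by Jensen's work, $L$ has a special $\kappa$-Aronszajn
tree. Being a union of $\aleph_\omega$ antichains, it has no cofinal branch in
$V$. Hence (b) and (c) both fail at $\kappa$.
\end{pf}

\begin{corollary}\label{c:inacc}
If $0^\sharp$ exists, then an inaccessible cardinal $\kappa$ is weakly compact
iff every transitive model of ZFC of height $\kappa$ has an eee. Consequently,
the theory in Theorem~\ref{t:vi} is equivalent to `ZFC + GCH + there is a
measurable cardinal', and equiconsistent with `ZFC + there is a measurable
cardinal'.
\end{corollary}

\begin{pf}
An inaccessible cardinal is weakly compact iff it has the tree property. A
measurable cardinal implies that $0^\sharp$ exists. By Silver's theorem, GCH
holds in $L[U]$ for a normal measure $U$.
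\end{pf}

\begin{corollary}\label{c:open}
Suppose that $0^\sharp$ exists and that there is a weakly compact cardinal. Let
$\kappa$ be the least inaccessible such that $V_\kappa$ has an eee. Then some
transitive model of ZFC of height $\kappa$ has no eee.
\end{corollary}

\begin{pf}
Such a $\kappa$ exists by Theorem~\ref{t:ks}. It is not weakly compact
([KeSi 70]): having an eee is a $\Sigma^1_1$ property of $V_\kappa$, which
would otherwise reflect to a smaller inaccessible. Now apply
Corollary~\ref{c:inacc}.
\end{pf}

\noindent
So the theory in [Vi 96, Open Question 1] is inconsistent whenever its large
cardinals include a measurable, or just a Ramsey, cardinal. For large cardinals
compatible with $V=L$ it is consistent, as noted in [Vi 96], because in $L$ the
only transitive model of ZFC of inaccessible height $\kappa$ is $L_\kappa$.

\medskip
\noindent
{\bf Remark:} Our results assume nothing about the continuum function of $V$.
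The witnessing models $M$ themselves do not satisfy GCH.

\medskip
\noindent
Our constructions use the indiscernibles below the height, and they do not
classify the heights which are not cardinals.

\begin{problem}
Assume that $0^\sharp$ exists. Let $\theta$ be an ordinal of uncountable
cofinality, not a cardinal, with $L_\theta\models ZFC$. Must there be a
transitive $M\models ZFC$ with $o(M)=\theta$ and $\EE_M=\emptyset$?
\end{problem}

\bigskip
\noindent
{\bf References.}
\begin{description}
\item[(BaMaRe 70)] {\sc Baumgartner, J., Malitz, J., Reinhardt, W.}
{\it Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970),
1748--1753.
\item[(FrOn 08)] {\sc Friedman, S.-D., Ondrejovi\v c, P.} {\it The internal
consistency of Easton's theorem}, Ann. Pure Appl. Logic 156 (2008), 259--269.
\item[(Gi 95)] {\sc Gitik, M.} {\it Adding a lot of Cohen reals by adding a
few}, arXiv:math/9507209.
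\item[(Ha 00)] {\sc Hamkins, J.D.} {\it The lottery preparation}, Ann. Pure
Appl. Logic 101 (2000), 103--146.
\item[(Je 03)] {\sc Jech, T.} {\it Set Theory}, third millennium edition,
Springer, 2003.
\item[(Ka 83)] {\sc Kaufmann, M.} {\it Blunt and topless end extensions of
models of set theory}, J. Symb. Logic 48 (1983), 1053--1073.
\item[(KeMo 68)] {\sc Keisler, H.J., Morley, M.} {\it Elementary extensions of
models of set theory}, Israel J. Math. 6 (1968), 49--65.
\item[(KeSi 70)] {\sc Keisler, H.J., Silver, J.} {\it End extensions of models
of set theory}, Proc. Symp. Pure Math. 13, Part I, 177--187.
\item[(Le 01)] {\sc Leshem, A.} {\it $0^\sharp$ and elementary end extensions
of $V_\kappa$}, Proc. Amer. Math. Soc. 129 (2001), 2445--2450.
\item[(St 88)] {\sc Stanley, M.C.} {\it Backwards Easton forcing and
$0^\sharp$}, J. Symb. Logic 53 (1988), 809--833.
\item[(To 87)] {\sc Todor\v cevi\'c, S.} {\it Partitioning pairs of countable
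ordinals}, Acta Math. 159 (1987), 261--294.
\item[(Vi 96)] {\sc Villaveces, A.} {\it Heights of models of ZFC and the
existence of end elementary extensions}, arXiv:math/9611208.
\end{description}

\end{document}
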